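\documentclass[prd,tightenlines,nofootinbib,eqsecnum,amssymb,amsmath]{revtex4}
\usepackage{bm}
\newcommand{\dd}{{\rm d}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bv}{\bm{v}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Frame dragging on the light cone: the weak-lensing convergence through order $v^2/c^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moving matter lenses light through the frame-dragging vector potential. Existing predictions for this effect use the transverse momentum alone, and proposals to detect it assume that density lensing is uncorrelated with the radial momentum. We show that this misses terms of the same order, because the lenses move while light crosses them. We derive the convergence spectrum through order $v^2/c^2$ with a controlled remainder, on the full sky, in the Born approximation and to all orders in the density contrast. The known source term $4P_V$, where $P_V$ is the transverse momentum spectrum, becomes $4P_V-N+\frac12k\partial_kN$. Here $N$ is the equal-time spectrum of the part of the longitudinal momentum that is uncorrelated with the density. In the cross-spectrum with the projected momentum, $2P_V$ becomes $2P_V-N$, plus a term already present in linear theory. Bulk flows contribute equally to $N$ and $P_V$. Their signal is therefore half of the one used in current forecasts, and without frame dragging it would have the same size and the opposite sign. Finally, we show that frame dragging is absorbed into the redshifted masses of the lenses. This gives a tomographic null test and a parameter-free prediction for velocity-weighted galaxy--galaxy lensing.
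\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The lensing of distant galaxies is normally computed as if the intervening matter were at rest. General relativity adds corrections in powers of the peculiar velocity. The best known is carried by the vector part of the metric, which describes the dragging of inertial frames by mass currents.

After an early estimate of gravitomagnetic lensing by large-scale structure~\cite{SB}, Andrianomena {\it et al.}~\cite{ACPUU} computed the convergence produced by the vector and tensor modes induced at second order. They found a vector power of about $10^{-5}$ times the scalar one and a negligible tensor power, and they left other non-linear contributions open. Later work refined the perturbative calculation~\cite{Saga,Cuesta}, extended it to non-linear densities~\cite{BTW,TBW,Gressel}, and measured the vector contribution by ray tracing through relativistic simulations~\cite{Magi}. On small scales this contribution is a projection of the transverse momentum spectrum.

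Since it is so small, attention has turned to cross-correlations. Barrera-Hinojosa, Li and Cai~\cite{BLC} forecast a signal-to-noise ratio above 5 for the correlation of the convergence with the kinetic Sunyaev--Zel'dovich (kSZ) effect. Murray, Kou and Bartlett~\cite{MKB} forecast ratios of 5.7 and 9.5 for momentum maps reconstructed from dense galaxy samples. Both studies attribute the whole signal to the vector mode, on the grounds that density lensing does not correlate with the radial momentum. Both test this on simulation snapshots, and Ref.~\cite{MKB} notes that its set-up omits light-cone effects.

This article shows that the correlation does not vanish on the light cone, and that it is as large as the frame-dragging signal. A ray crosses a receding clump more quickly than an approaching one, so the column density along the ray depends on the radial velocity. The continuity equation fixes this effect for any flow, including after shell crossing. We obtain the convergence spectrum through order $v^2/c^2$, Eq.~(\ref{auto}), of which the vector spectrum of Ref.~\cite{ACPUU} is one term. We then obtain the cross-spectrum with a general momentum map, Eq.~(\ref{cross}), and two tests of frame dragging in redshift space, Eqs.~(\ref{null}) and~(\ref{stack}).

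Several ingredients are known. An isolated lens in uniform radial motion deflects light with a factor $1+v_\parallel$~\cite{PB,WS}, while internal rotation enters with an extra factor of 2~\cite{Sereno}. The weighting of moving objects on the light cone was stressed by Kaiser~\cite{Kaiser}. The expansion of angular spectra in $1/\ell$ is due to LoVerde and Afshordi~\cite{LA}. Unequal-time correlators have been studied in perturbation theory, in the Zel'dovich approximation and as series in the time difference~\cite{KH,CP,dlB,Gao}. The linear Doppler--density correlation is also standard~\cite{Alvarez}. To our knowledge, the non-perturbative formulae that combine these effects with frame dragging, and their consequences for its detection, are new.

Section~\ref{sec2} describes the metric and states our assumptions. Section~\ref{sec3} gives the spectra, and Section~\ref{sec4} discusses their behaviour and observational consequences. The derivations are in Appendices~\ref{appA}--\ref{appF}.

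\section{Induced metric perturbations and their spectra}\label{sec2}

We use a spatially flat background and the Poisson gauge,
\be
\dd s^2=a^2\left\{-(1+2\Phi)\dd\eta^2+2V_i\dd x^i\dd\eta+\left[(1-2\Psi)\delta_{ij}+h_{ij}\right]\dd x^i\dd x^j\right\},
\ee
with $V_i$ transverse and $h_{ij}$ transverse and traceless. A prime on a field or a spectrum denotes $\partial_\eta$. We write $\HH=a'/a$ and $\alpha=\frac32\Omega_{\rm m}H_0^2$.

We set $c=1$ and let $\epsilon$ count powers of $1/c$, as in the post-Friedmann scheme~\cite{BTW,Milillo}. Velocities are $\OO(\epsilon)$, the scalar potentials are $\OO(\epsilon^2)$, and the density contrast may be large.

\subsection{Scalar contribution}

We define the lensing density $\delta$ by
\be\label{poisson}
\tfrac12\nabla^2(\Phi+\Psi)=\frac{\alpha}{a}\,\delta .
\ee
It equals the matter density contrast up to $\OO(\epsilon^2)$. The momentum is $\bq=(1+\delta)\bv$, summed over streams. Up to relative corrections $\OO(\epsilon^2)$, mass conservation gives
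\be\label{cont}
\delta'=-\bm\nabla\cdot\bq .
\ee

\subsection{Vector and tensor contributions}

Split $\bq=\bq_L+\bq_V$ into a gradient and a divergence-free part. To the same accuracy, the momentum constraint is~\cite{BTW}
\be\label{vec}
\nabla^2\bm V=\frac{4\alpha}{a}\,\bq_V .
\ee
The induced tensor mode is $\OO(\epsilon^4)$~\cite{Milillo}. We leave out free gravitational waves, which would only add their own power to the convergence.

\subsection{Momentum spectra}

Let $P(k,\eta)$ be the equal-time spectrum of $\delta$. The equal-time momentum spectra are defined by
\be
\langle q_i(\bk)q_j^*(\bk')\rangle=(2\pi)^3\delta^{(3)}(\bk-\bk')\left[\hat k_i\hat k_jP_L+(\delta_{ij}-\hat k_i\hat k_j)P_V\right].
\ee
Thus $P_V$ is the power per polarisation, half of the $P_{q_\perp}$ of Ref.~\cite{BLC}.

For each mode, write $\delta'=(P'/2P)\,\delta+\delta'_\perp$. The remainder $\delta'_\perp$ is uncorrelated with $\delta$. By Eq.~(\ref{cont}), its spectrum is $k^2N$, where
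\be\label{N}
N\equiv P_L-\frac{(P')^2}{4k^2P},\qquad 0\le N\le P_L .
\ee
The spectrum $N$ measures how quickly the density pattern decorrelates, and it vanishes for the linear growing mode. It can be measured from a single snapshot, because $P'/2$ is the cross-spectrum of $\delta$ with $-\bm\nabla\cdot\bq$.

We also consider a tracer vector field $\bm p=\OO(\epsilon)$, such as the electron momentum or a reconstruction of $\bq$. Its cross-spectra with $\bq$ are $\tilde P_L$ and $\tilde P_V$. We denote by $k^2S$ the cross-spectrum of $\delta$ with $\theta\equiv-\bm\nabla\cdot\bm p$, and set
\be\label{Nt}
\tilde N\equiv\tilde P_L-\frac{P'}{2P}\,S .
\ee
For $\bm p=\bq$ one has $S=P'/2k^2$ and $\tilde N=N$.

\subsection{Summary of the assumptions}\label{hyp}

Besides the ordering above, we assume the following.
\begin{enumerate}
\item The fields are jointly statistically homogeneous and isotropic, reflections included. They need not be Gaussian.
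\item The fields $\delta$, $\bq$, $\bm p$ and $\nabla^2h_{ij}$, and the corrections to Eqs.~(\ref{cont}) and~(\ref{vec}), are smooth in mean square. That is, after division by their powers of $\epsilon$, they and their space and time derivatives have variances bounded uniformly in $\epsilon$.
\item The function $\sqrt{P(k,\eta)}$, regarded as a mode amplitude, obeys the same bounds. The spectra are continuously differentiable in $k$ and bounded at large $k$.
\end{enumerate}
Equations~(\ref{poisson})--(\ref{vec}) are linear in $\delta$ and $\bq$. They therefore survive smoothing on an arbitrarily small scale, so caustics are no obstacle.

\section{The convergence and its power spectra}\label{sec3}

\subsection{Generalities}

As in Ref.~\cite{ACPUU}, we adopt the Born approximation and define the convergence from the lensing potential,
\be\label{kappa}
\kappa(\bn)=\tfrac12\nabla_\perp^2\int_0^\infty\dd\chi\,\hat g(\chi)\left(\Phi+\Psi+V_in^i-\tfrac12h_{ij}n^in^j\right)\equiv\kappa_S+\kappa_V+\kappa_T .
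\ee
Here $\nabla_\perp^2$ is the Laplacian on the unit sphere, and the fields are evaluated at position $\chi\bn$ and time $\eta_0-\chi$. The weights are
\be
\hat g(\chi)=\int_\chi^\infty\dd\chi_s\,n_s(\chi_s)\left(\frac1\chi-\frac1{\chi_s}\right),\qquad W(\chi)=\frac{\alpha}{a}\chi^2\hat g(\chi).
\ee
The normalised source distribution $n_s$ is smooth and vanishes beyond some finite redshift. The Doppler and Sachs--Wolfe corrections to the source distance~\cite{Bonvin,ACPUU} are separate additive terms, and we do not include them in $\kappa$.

Let $\nu=\ell+\frac12$. In the limit $\epsilon\to0$ we hold fixed the Newtonian history of the matter, the redshift distribution of the sources, and $\nu/c$. The wavenumber $k=\nu/\chi$ probed at each redshift is then fixed, and
\be
v\sim\HH/k\sim1/\nu\sim\epsilon .
\ee
Corrections to the Limber approximation are thus of the same order as the vector power and must be kept. From now on, orders are quoted relative to the Newtonian convergence or its spectrum. For a map, they refer to its root mean square amplitude at multipole $\ell$.

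\subsection{Contributions to the convergence and to a momentum map}

Appendix~\ref{appC} recovers the familiar expression~\cite{SB}
\be\label{familiar}
\kappa(\bn)=\int_0^\infty\dd\chi\,W\,(\delta+2\,\bn\cdot\bq)+\OO(\epsilon^2).
\ee
The density here is evaluated on the light cone, so the first term also depends on the velocity at first order.

We shall correlate $\kappa$ with a momentum map
\be\label{M}
M(\bn)=\int_0^\infty\dd\chi\,U(\chi)\,\bn\cdot\bm p(\eta_0-\chi,\chi\bn),
\ee
where $U$ is smooth, has bounded support and is counted as being of the same order as $W$. This is the form of the maps in Refs.~\cite{BLC,MKB}.

\subsection{Expressions for the power spectra}

The usual scalar spectrum replaces the unequal-time correlator by a geometric mean, as the scale-dependent growth factor of Ref.~\cite{ACPUU} does. With no Limber approximation it reads
\be\label{std}
C_\ell^{\rm std}=\frac2\pi\int_0^\infty k^2\dd k\left[\int_0^\infty\dd\chi\,W\sqrt{P(k,\eta_0-\chi)}\;\frac{\ell(\ell+1)}{(k\chi)^2}\,j_\ell(k\chi)\right]^2 .
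\ee
Our first result, derived in Appendix~\ref{appB}, is that the spectrum of Eq.~(\ref{kappa}) is
\be\label{auto}
\boxed{\;C_\ell^{\kappa\kappa}=C_\ell^{\rm std}+\int_0^\infty\frac{\dd\chi}{\chi^2}\,W^2\left[4P_V-N+\frac k2\frac{\partial N}{\partial k}\right]_{k=\nu/\chi}+\OO(\epsilon^4).\;}
\ee
The term $4P_V$ is the known vector contribution. The terms in $N$ come from the scalar potential and are of the same order. They sum to $\frac12k^3\partial_k(N/k^2)$, so they oppose frame dragging wherever $N$ grows more slowly than $k^2$. For two source bins, $W^2$ becomes $W_1W_2$.

Our second result, derived in Appendix~\ref{appC}, is
\be\label{cross}
\boxed{\;C_\ell^{\kappa M}=\int_0^\infty\frac{\dd\chi}{\chi^2}\,W\left[U\left(2\tilde P_V-\tilde N\right)-\sqrt P\,\partial_\chi\!\left(\frac{US}{\sqrt P}\right)\right]_{k=\nu/\chi}+\OO(\epsilon^4).\;}
\ee
Here and below, $\partial_\chi$ is taken at fixed $k$ with $\eta=\eta_0-\chi$. The term $2\tilde P_V$ is the signal of Refs.~\cite{BLC,MKB}. The other two terms make up the correlation of $\kappa_S$ with $M$, which those works set to zero. The last one extends the linear Doppler--density correlation~\cite{Alvarez}, while $\tilde N$ is purely non-linear.

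Both formulae involve only equal-time spectra. They need no model of the unequal-time correlator and no expansion in $\delta$.

\section{Weak lensing from moving matter}\label{sec4}

\subsection{Behaviour of the new contributions}

Consider first the second-order theory used in Ref.~\cite{ACPUU}, with Gaussian initial conditions, linear spectrum $P_{\rm lin}$ and growth rate $f$. With $\bk_2=\bk-\bk_1$, Appendix~\ref{appD} gives
\begin{align}
P_V&=\frac{(f\HH)^2}{4}\int\frac{\dd^3\bk_1}{(2\pi)^3}\,|\hat\bk\times\bk_1|^2\left(\frac1{k_1^2}-\frac1{k_2^2}\right)^2P_{\rm lin}(k_1)P_{\rm lin}(k_2),\label{PV2}\\
N&=\frac{2(f\HH)^2}{k^2}\int\frac{\dd^3\bk_1}{(2\pi)^3}\,F_2^2(\bk_1,\bk_2)\,P_{\rm lin}(k_1)P_{\rm lin}(k_2).\label{N2}
\end{align}
The first is Vishniac's spectrum~\cite{Vishniac}. In the second, $F_2$ is the standard second-order density kernel, which is exact in matter domination. The new terms thus arise at the same perturbative order as the vector mode. Moreover,
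\be\label{limit}
\lim_{k\to\infty}\frac{P_V}{P_{\rm lin}}=\lim_{k\to\infty}\frac{N}{P_{\rm lin}}=\frac{(f\HH)^2}{6\pi^2}\int_0^\infty\dd k_1\,P_{\rm lin}(k_1),
\ee
which is the variance of one component of the linear velocity.

This equality has a non-perturbative counterpart. A uniform, time-dependent displacement of all matter is a symmetry of Newtonian cosmology~\cite{Creminelli}. Let its velocity $\bm u$ be isotropically distributed and independent of the structure it carries, with $\langle u_iu_j\rangle=\sigma^2\delta_{ij}$. Apart from a common translation, it acts as $\bq\to\bq+(1+\delta)\bm u$. On a tracer of density contrast $\delta_t$ that follows the flow, it acts as $\bm p\to\bm p+(1+\delta_t)\bm u$.

Terms linear in $\bm u$ average to zero. Hence $P$ and $S$ are unchanged, and the momentum correlators gain a multiple of $\delta_{ij}$:
\be\label{bulk}
\Delta P_V=\Delta N=\sigma^2P,\qquad\Delta\tilde P_V=\Delta\tilde N=\sigma^2P_{\delta\delta_t}.
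\ee
This bulk-flow part is the standard small-scale approximation to $P_V$~\cite{Hu,MF}. With $\beta=\partial\ln P/\partial\ln k$, it contributes
\begin{align}
&(3+\beta/2)\,\sigma^2P&&\text{to the bracket of Eq.~(\ref{auto}), instead of }4\sigma^2P,\label{b1}\\
&\sigma^2P_{\delta\delta_t}&&\text{to $2\tilde P_V-\tilde N$, instead of }2\sigma^2P_{\delta\delta_t}.\label{b2}
\end{align}
In the auto-spectrum, the new terms cancel between $3/8$ and $5/8$ of the bulk-flow vector power for $-3\le\beta\le-1$. In the cross-spectrum they cancel exactly half, whatever the shape of $P$.

There are two independent checks. First, Eq.~(\ref{b2}) matches the factor $1+v_\parallel$ of a translating lens~\cite{PB,WS}, whereas stationary rotation has $\delta'=0$, hence $\tilde N=0$, and keeps the factor of 2~\cite{Sereno}. Second, Appendix~\ref{appE} shows that Lorentz invariance requires exactly the coefficient $3+\beta/2$.

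\subsection{Consequences for a detection}

To say what is being tested, multiply the right-hand side of Eq.~(\ref{vec}) by a free amplitude $A$, equal to 1 in general relativity. Then $2\tilde P_V$ becomes $2A\tilde P_V$ in Eq.~(\ref{cross}), and the bulk-flow signal is
\be
C_\ell^{\kappa M}\Big|_{\rm bulk}=(2A-1)\int_0^\infty\frac{\dd\chi}{\chi^2}\,WU\sigma^2P_{\delta\delta_t}.
\ee
A non-zero correlation is therefore not in itself evidence of frame dragging: $A=0$ gives the same magnitude as $A=1$, with the opposite sign. Where bulk flows dominate, fitting the vector template alone to a relativistic universe returns $A=1/2$. For forecast significances of 5.7 and 9.5, such a shift would amount to about 3 and 5 standard deviations. The statistical error on $A$ is unaffected at leading order, so the test remains possible once $\tilde N$ is included.

The last term of Eq.~(\ref{cross}) must also be modelled. For broad windows its relative size is of order $\nu^{-2}$, to be compared with $\sigma^2\sim10^{-6}$. We therefore expect it to matter up to multipoles of several hundred.

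None of the terms in $\tilde N$ can be seen by projecting a frozen snapshot, since they come from the time derivative of $\delta$ along the ray. If $\bm p$ can be made divergence-free before it is projected, then $S=\tilde N=0$ and only the vector signal remains.

A real map may differ from Eq.~(\ref{M}) by a term $\int\dd\chi\,UX$, with $X$ a scalar of order $\epsilon^2$. This adds $UP_{\delta X}$ to the bracket of Eq.~(\ref{cross}). For the kSZ effect, Appendix~\ref{appF} gives this term and shows that it has no bulk-flow part once the $y$-distortion is removed. The factor of one half therefore stands. For galaxy catalogues, $X$ depends on the selection and weighting, and it is more convenient to work with observed redshifts.

\subsection{Source and lens distributions in redshift space}

We now work to first order in velocity, with the observer at rest. The mass crossing an element of the past light cone is the flux of the mass current through it~\cite{Kaiser}. This mass and its observed redshift are
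\be
4\pi G\,\dd m=\alpha(1+\delta)(1+\bn\cdot\bv)\chi^2\dd\chi\,\dd\Omega,\qquad1+z=\frac{1+\bn\cdot\bv}{a}.
\ee
These two Doppler factors together make up the factor $1+2\bn\cdot\bv$ in Eq.~(\ref{familiar}). Up to a monopole and $\OO(\epsilon^2)$, we obtain
\be\label{particles}
\kappa(\bn)=4\pi G\sum_im_i(1+z_i)\left[1+2(A-1)\,\bn\cdot\bv_i\right]\hat g(\chi_i)\,\delta^{(2)}(\bn-\bn_i),
\ee
where the sum runs over the particles crossing the cone. For $A=1$, each particle lenses with its redshifted mass $m_i(1+z_i)$, whatever the flow.

Let $\kappa_z$ be the Newtonian prediction made from a redshift catalogue of the mass. It is Eq.~(\ref{particles}) without the square bracket and with $\chi_i$ replaced by $\chi(z_i)=\chi_i+\bn\cdot\bv_i/\HH$. We have $\partial_\chi\hat g=-b/\chi^2$, where $b(\chi)=\int_\chi^\infty n_s\,\dd\chi_s$ is the fraction of sources behind $\chi$.

Take the difference of two source bins that lie away from the observer. Then $\hat g_2-\hat g_1$ is smooth and is constant near $\chi=0$, so we may Taylor expand it. This gives
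\be\label{resid}
R\equiv(\kappa-\kappa_z)_2-(\kappa-\kappa_z)_1=\int_0^\infty\dd\chi\left[2(A-1)(W_2-W_1)+\frac{\alpha\,(b_2-b_1)}{a\HH}\right]\bn\cdot\bq+\OO(\epsilon^2).
\ee
The second term is the Doppler error on the lens distances. It vanishes in front of both bins, where $b_1=b_2=1$. For a map $M$ supported there, Eq.~(\ref{MM}) gives the null test
\be\label{null}
C_\ell^{RM}=2(A-1)\int_0^\infty\frac{\dd\chi}{\chi^2}\,(W_2-W_1)\,U\tilde P_V+\OO(\epsilon^3).
\ee
Since $R$ is already $\OO(\epsilon)$, errors of order $\epsilon^2$ in $M$ no longer contribute.

Equation~(\ref{null}) needs a catalogue of the mass, but there is a version that does not. Let $\bar\kappa(\vartheta,z)$ be the mean convergence at angle $\vartheta$ from lenses observed at redshift $z$ and selected by their intrinsic properties. Give a lens and the matter correlated with it a common velocity $\bm u$, with radial component $u_\parallel$. This has three effects.
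\begin{enumerate}
\item Every weight in Eq.~(\ref{particles}) is multiplied by $1+(2A-1)u_\parallel$.
\item A lens observed at $z$ lies where a lens without this velocity would be observed at $z-(1+z)u_\parallel$.
\item Matter at radial offset $r$ is displaced by $-\bm ur$. The transverse displacement produces a dipole, which drops out of the azimuthal average. The radial one has relative effect $u_\parallel r/\chi=\OO(\epsilon^2)$.
\end{enumerate}
The response of the stacked profile, at fixed environment, is therefore
\be\label{stack}
\frac{\partial\kappa(\vartheta,z\,|\,u_\parallel)}{\partial u_\parallel}\bigg|_{u_\parallel=0}=(2A-1)\,\bar\kappa-(1+z)\,\frac{\partial\bar\kappa}{\partial z}.
\ee
By linearity the same relation holds for the tangential shear. The right-hand side involves only the measured mean profile, so it needs no model of galaxy bias or halo structure. For the shear of a point mass, with $A=1$ and sources at $\chi_s$, the fractional response is $[\HH\chi(1-\chi/\chi_s)]^{-1}$. The vector term alone would give 2.

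\section{Conclusions}\label{sec5}

We have derived the Born convergence spectrum through order $v^2/c^2$ for non-linear, multi-streaming matter. The frame-dragging term of Ref.~\cite{ACPUU} is accompanied by a scalar term of the same order, which mass conservation ties to the longitudinal momentum. The total correction to the auto-spectrum remains negligible for surveys.

The consequences are larger for the cross-correlations proposed as detections. For bulk flows the signal is proportional to $2A-1$ rather than $2A$, so the templates of Refs.~\cite{BLC,MKB} should be replaced by Eq.~(\ref{cross}). Equations~(\ref{null}) and~(\ref{stack}) formulate the test in terms of observed redshifts.

These results have three limitations. Terms quadratic in the metric perturbations are not included, and post-Born corrections~\cite{CH} can exceed the velocity terms in the auto-spectrum. The equal-time spectrum of $\Phi+\Psi$, with its own post-Newtonian corrections, is an input. Finally, we have made no numerical forecast. The factor of one half is exact for bulk flows, while the difference $P_V-N$ due to internal motions must be measured in simulations. Equation~(\ref{N}) allows this to be done with existing snapshots.

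\appendix

\section{Expansion of the Bessel integrals}\label{appA}

We need the expansion of Ref.~\cite{LA} for vector-valued functions, with a bound on the remainder. Let $F(\chi)$ take values in a Hilbert space, and let $D=\chi\partial_\chi$. For $s=0,\dots,4$ and $\nu\ge10$, define
\be
I_s[F]=k\int_0^\infty\dd\chi\left(\frac{\nu}{k\chi}\right)^sJ_\nu(k\chi)F(\chi),\qquad
\|F\|_*^2=\sum_{j=0}^7\int_0^\infty\frac{\dd\chi}{\chi}\left\|D^j\!\left[(k\chi/\nu)^2F\right]\right\|^2 .
\ee
We prove that, with an absolute constant $C$,
\be\label{lemma}
\left\|I_s[F]-\left(F-\frac{L_sF}{6\nu^2}\right)_{\chi=\nu/k}\right\|\le\frac{C}{\nu^4}\|F\|_*,\qquad L_s=(D-s)^3-(D-s).
\ee

Fourier transform in $\ln\chi$, writing $(k\chi/\nu)^2F=\int\dd\omega\,\hat G(\omega)(k\chi/\nu)^{{\rm i}\omega}$. Put $r=s+2$ and $\zeta={\rm i}\omega-r$. Since $x^{-r}J_\nu(x)$ is integrable, we may exchange the integrals, and $I_s[F]=\int\dd\omega\,\hat G(\omega)\,m(\zeta)$. By Eq.~10.22.43 of Ref.~\cite{DLMF},
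\be
m(\zeta)=\int_0^\infty\dd x\left(\frac x\nu\right)^\zeta J_\nu(x)=\left(\frac2\nu\right)^\zeta\frac{\Gamma[(\nu+1+\zeta)/2]}{\Gamma[(\nu+1-\zeta)/2]} .
\ee
Multiplication of $\hat G$ by $\zeta$ corresponds to $D-s$ acting on $F$. We claim that for all real $\omega$,
\be\label{mbound}
\left|m(\zeta)-1+\frac{\zeta^3-\zeta}{6\nu^2}\right|\le C\,\frac{|\zeta|^6}{\nu^4}.
\ee

Suppose first that $|\zeta|\le\nu^{2/3}$, which is less than $\nu/2$. The digamma function obeys $\psi(w+\frac12)=\ln w+1/(24w^2)+\OO(|w|^{-4})$ in the right half-plane. Throughout this disc, therefore,
\be
\frac{\dd\ln m}{\dd\zeta}=\frac{1-3\zeta^2}{6\nu^2}+\OO\!\left(\frac{1+|\zeta|^4}{\nu^4}\right).
\ee
Integrating from $m(0)=1$ and using $|\zeta|\ge2$ gives $\ln m=(\zeta-\zeta^3)/6\nu^2+\OO(|\zeta|^5/\nu^4)$. This is bounded, and exponentiating it gives Eq.~(\ref{mbound}).

Suppose next that $|\zeta|>\nu^{2/3}$. With $y=(\nu+1+\zeta)/2$, the denominator of $m$ is the complex conjugate of $\Gamma(y+r)$. Hence
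\be
|m|=\frac{(\nu/2)^r}{|y(y+1)\cdots(y+r-1)|}\le\left(\frac{\nu}{\nu+1-r}\right)^r\le2^6 .
\ee
Since $1<|\zeta|^3/\nu^2<|\zeta|^6/\nu^4$, each term on the left of Eq.~(\ref{mbound}) obeys the bound separately.

Finally, the Cauchy--Schwarz inequality and Parseval's identity give $\int\dd\omega\,|\zeta|^6\|\hat G\|\le C\|F\|_*$. This proves Eq.~(\ref{lemma}). It also bounds $F$ and $L_sF$ at $\chi=\nu/k$ by $C\|F\|_*$.

\section{Angular power spectrum of the convergence}\label{appB}

For scalar fields $X$ and $Y$, taken at any two times, write $\langle X(\bk)Y^*(\bk')\rangle=(2\pi)^3\delta^{(3)}(\bk-\bk')\,(X,Y)$. For divergence-free vector fields, $(X,Y)$ is the coefficient of $\delta_{ij}-\hat k_i\hat k_j$. At each $k$ this is a real, positive semi-definite inner product, so the mode amplitudes can be treated as Hilbert-space vectors. By isotropy, scalar, vector and tensor modes are mutually uncorrelated.

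We represent a map by an amplitude $I(k)$, such that the cross-spectrum of two maps is $\int(I,\tilde I)\,\dd k/k$. The plane-wave expansion and $j_\ell(x)=\sqrt{\pi/2x}\,J_\nu(x)$ give, for a weight $w(\chi)$,
\be\label{rules}
\int\dd\chi\,wX\;\leftrightarrow\;I_0\!\left[\frac{wX}{\sqrt\chi}\right],\qquad
\int\dd\chi\,w\,\bn\cdot\bm X_V\;\leftrightarrow\;\lambda^{1/2}I_1\!\left[\frac{wX_V}{\sqrt\chi}\right],
\ee
where $\lambda=\ell(\ell+1)/\nu^2=1-1/(4\nu^2)$. The second rule follows from $\bn\,{\rm e}^{{\rm i}\bk\cdot\bm x}=-({\rm i}/\chi)\bm\nabla_{\bk}\,{\rm e}^{{\rm i}\bk\cdot\bm x}$. Only the angular part of this gradient survives contraction with $\bm X_V$. It produces the kernel $j_\ell(k\chi)/k\chi$ and the angular integral $\int\dd^2\hat\bk\,|\bm\nabla Y_{\ell m}|^2=\ell(\ell+1)$.

Using $\nabla_\perp^2=-\lambda\nu^2$ and Eqs.~(\ref{poisson}) and~(\ref{vec}),
\be\label{amps}
\kappa_S\leftrightarrow\lambda I_2[F],\quad F=\frac{W\delta}{\sqrt\chi},\qquad\quad\kappa_V\leftrightarrow\lambda^{3/2}I_3\!\left[\frac{2Wq_V}{\sqrt\chi}\right].
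\ee
The tensor kernel is proportional to $\sqrt{(\ell+2)!/(\ell-2)!}\;j_\ell(k\chi)/(k\chi)^2$~\cite{ACPUU}. So $\kappa_T$ is a bounded multiple of $I_4[Wak^2h/(\alpha\sqrt\chi)]$.

We now apply Eq.~(\ref{lemma}) at each $k$. In our limit, $k\chi/\nu$ and $D$ do not depend on $\epsilon$. The assumptions of \S\ref{hyp} then make $\int\|F\|_*^2\,\dd k/k$ finite and of the same order in $\epsilon$ as the leading spectrum. The same holds for the other amplitudes, so the remainders keep their order after integration over $k$.

Since $k^2h/\alpha=\OO(\epsilon^2)$, the tensor power is $\OO(\epsilon^4)$. Changing variable to $\chi=\nu/k$, the vector power is
\be\label{CV}
C_\ell^{V}=4\int\frac{\dd\chi}{\chi^2}\,W^2P_V+\OO(\epsilon^4).
\ee

For the scalar power we keep the next term:
\be\label{CS}
C_\ell^S=\lambda^2\int\frac{\dd k}{k}\left[(F,F)-\frac{(F,L_2F)}{3\nu^2}\right]_{\chi=\nu/k}+\OO(\epsilon^4),\qquad L_2=D^3-6D^2+11D-6 .
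\ee
Put $Q=(F,F)$ and $E=(DF,DF)$. Repeated differentiation gives
\be
(F,DF)=\tfrac12DQ,\qquad(F,D^2F)=\tfrac12D^2Q-E,\qquad(F,D^3F)=\tfrac12D^3Q-\tfrac32DE .
\ee
The bracket in Eq.~(\ref{CS}) is thus $\nu^{-2}(\frac12D-2)E$ plus terms that depend only on $Q$.

The spectrum $C_\ell^{\rm std}$ is given by the same formula with $F_0=W\sqrt{P/\chi}$ in place of $F$. This function has the same $Q$. Moreover,
\be
DF=(DF_0)\frac{\delta}{\sqrt P}-W\sqrt\chi\;\delta'_\perp
\ee
is an orthogonal decomposition, so $E-(DF_0)^2=W^2\chi k^2N\equiv Z$. Subtracting the two spectra,
\be\label{diff}
C_\ell^S-C_\ell^{\rm std}=\frac1{\nu^2}\int\frac{\dd k}{k}\left[\left(\tfrac12D-2\right)Z\right]_{\chi=\nu/k}+\OO(\epsilon^4).
\ee

Along the curve $\chi=\nu/k$ one has $\dd Z/\dd\ln k=(k\partial_k-D)Z$. On this curve $Z=\nu^2W^2N/\chi$. It vanishes at both ends, because $W=\OO(\chi)$ near the observer and $W=0$ beyond the sources. We may therefore replace $D$ by $k\partial_k$ in Eq.~(\ref{diff}). Since $(\frac12k\partial_k-2)(k^2N)=k^2(\frac12k\partial_k-1)N$,
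\be
C_\ell^S-C_\ell^{\rm std}=\int\frac{\dd\chi}{\chi^2}\,W^2\left(\frac k2\frac{\partial N}{\partial k}-N\right)+\OO(\epsilon^4).
\ee
Adding Eq.~(\ref{CV}) proves Eq.~(\ref{auto}). The two-bin formula follows by polarisation in $W$.

\section{Angular cross-spectrum with a momentum map}\label{appC}

Split $M=M_L+M_V$ according to $\bm p=\bm p_L+\bm p_V$. The part $M_V$ correlates only with $\kappa_V$. Equations~(\ref{rules}), (\ref{amps}) and~(\ref{lemma}) give
\be\label{crossV}
C_\ell^{\kappa_VM}=2\int\frac{\dd\chi}{\chi^2}\,WU\tilde P_V+\OO(\epsilon^4).
\ee

Mode by mode, $\bm p_L$ is the gradient of $\theta/k^2$. The radial integral for $M_L$ is therefore
\be
\int\dd\chi\,\frac{U\theta}{k^2}\,\partial_\chi j_\ell(k\chi)=-\int\dd\chi\,\frac{\partial_\chi(U\theta)}{k^2}\,j_\ell(k\chi).
\ee
There is no boundary term, since $j_\ell(0)=0$ and $U$ has bounded support. Hence
\be\label{ML}
M_L\leftrightarrow-\nu^{-2}I_2\!\left[\chi^{3/2}\partial_\chi(U\theta)\right].
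\ee
This map is $\OO(\epsilon^2)$, so it is negligible in the spectrum of $M$. However, it correlates with $\kappa_S$, which is of order unity:
\be
C_\ell^{\kappa_SM}=-\int\frac{\dd\chi}{\chi^2}\,\frac{W}{k^2}\,\bigl(\delta,\partial_\chi(U\theta)\bigr)+\OO(\epsilon^4).
\ee
On the light cone $\partial_\chi\delta=-\delta'$, and Eq.~(\ref{cont}) gives $(\delta',\theta)=k^2\tilde P_L$. The product rule and Eq.~(\ref{Nt}) then yield
\be
k^{-2}\bigl(\delta,\partial_\chi(U\theta)\bigr)=\partial_\chi(US)+U\tilde P_L=\sqrt P\,\partial_\chi\!\left(\frac{US}{\sqrt P}\right)+U\tilde N .
\ee
Adding Eq.~(\ref{crossV}) proves Eq.~(\ref{cross}).

Two by-products are used in the text. First, Eq.~(\ref{lemma}) shows that replacing $\lambda I_2$ by $I_0$ and $\lambda^{3/2}I_3$ by $\lambda^{1/2}I_1$ in Eq.~(\ref{amps}) costs $\OO(\epsilon^2)$. By Eq.~(\ref{ML}), so does adding $\bq_L$ to $\bq_V$. This proves Eq.~(\ref{familiar}). Second, the longitudinal parts of two momentum maps correlate only at $\OO(\epsilon^4)$. The cross-spectrum of $\int\dd\chi\,w\,\bn\cdot\bq$ with $M$ is therefore
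\be\label{MM}
\int\frac{\dd\chi}{\chi^2}\,wU\tilde P_V+\OO(\epsilon^4).
\ee

\section{Momentum spectra at second order}\label{appD}

The linear velocity is $\bv_1={\rm i}f\HH\,\bk\,\delta_1/k^2$. The second-order velocity is a gradient, so $\bq_V$ is the transverse part of $\delta_1\bv_1$. Its symmetrised kernel is $\frac{\rm i}2f\HH\,\bk_{1\perp}(k_1^{-2}-k_2^{-2})$, where $\bk_{1\perp}$ is the part of $\bk_1$ orthogonal to $\bk$. Wick's theorem, with the power shared between two polarisations, gives Eq.~(\ref{PV2}).

The second-order density $\delta_2$ has the kernel~\cite{BCGS}
\be
F_2=\frac5{14}\left(\frac{\bk\cdot\bk_1}{k_1^2}+\frac{\bk\cdot\bk_2}{k_2^2}\right)+\frac{k^2\,\bk_1\cdot\bk_2}{7k_1^2k_2^2}
\ee
and obeys $\delta_2'=2f\HH\delta_2$. Thus $\delta'-f\HH\delta=f\HH\delta_2+\OO(\delta_1^3)$. For Gaussian $\delta_1$ this combination correlates with $\delta$ only at fourth order. It therefore equals $\delta'_\perp$ at leading order, which gives Eq.~(\ref{N2}).

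The limits~(\ref{limit}) are the familiar infrared limits of these two integrals~\cite{Hu,BCGS}. To prove them, restrict each integral to $k_1\le k_2$ and double it. Then $k_2\ge k/2$, and
\be
|\hat\bk\times\bk_1|^2\left(k_1^{-2}-k_2^{-2}\right)^2\le k_1^{-2},\qquad F_2^2/k^2\le k_1^{-2}.
\ee
As $k\to\infty$ at fixed $\bk_1$, these kernels tend to $(1-\mu^2)/k_1^2$ and $\mu^2/4k_1^2$, with $\mu=\hat\bk\cdot\hat\bk_1$.

For a spectrum that decays as a power times logarithms, as in $\Lambda$CDM, the ratio $P_{\rm lin}(k_2)/P_{\rm lin}(k)$ is bounded at large $k$ and tends to 1. Since $P_{\rm lin}(k_1)/k_1^2$ is integrable over $\bk_1$, dominated convergence gives Eq.~(\ref{limit}).

\section{A check from Lorentz invariance}\label{appE}

Neglect the expansion and the variation of $W$, and work in linearised gravity. Take a static density pattern with spectrum $P_0$, and boost it with velocity $\bm u$ and Lorentz factor $\gamma$.

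In the rest frame, the frequency of a ray and the length of its path are both multiplied by $\mathcal D=\gamma(1+\bn\cdot\bm u)$. Separations between neighbouring rays are invariant. The focusing term $T_{\mu\nu}k^\mu k^\nu$ gains a factor $\mathcal D^2$, and its correlation length in $\chi$ is divided by $\mathcal D$. The convergence power per unit $\chi$ is therefore proportional to $\mathcal D^3P_0$. Averaging over $\bm u$,
\be\label{D3}
\langle\mathcal D^3\rangle=1+\tfrac{15}2\sigma^2+\OO(u^4).
\ee

Now compute the same quantity from Eq.~(\ref{auto}). The source of $\frac12(\Phi+\Psi)$ is $T^{00}+\frac12(\delta_{ij}-3\hat k_i\hat k_j)T^{ij}$. The stress term averages out of the spectrum at order $u^2$. The density $T^{00}$ is $\gamma^2$ times the contracted pattern, so its spectrum is $\gamma^3P_0\bigl(\sqrt{k^2-(\bk\cdot\bm u)^2}\bigr)$. Thus
\be
P=P_0\left[1+\left(\tfrac92-\tfrac12\beta\right)\sigma^2\right].
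\ee
Adding Eq.~(\ref{b1}) gives $\frac92-\frac12\beta+3+\frac12\beta=\frac{15}2$, in agreement with Eq.~(\ref{D3}). The vector term alone would give $\frac{17}2-\frac12\beta$, which depends on the slope and so contradicts Lorentz invariance.

\section{The kSZ map at second order in velocity}\label{appF}

Consider cold electrons scattering an isotropic blackbody, and let $x$ be the photon energy in units of its temperature. Let $\dd\tau$ be the optical depth computed from the electron density in the frame of the radiation. The fractional change of intensity is~\cite{SS}
\be
\frac{x{\rm e}^x}{{\rm e}^x-1}\left[-v_\parallel-v^2-v_\parallel^2+\frac{3v^2+11v_\parallel^2}{20}\,x\coth\frac x2\right]\dd\tau,\qquad v_\parallel=\bn\cdot\bv .
\ee
The correlation of such quadratic terms with lensing was considered in Ref.~\cite{TS}.

The part proportional to $x\coth(x/2)-4$ is a $y$-distortion. Once it is removed, the remaining scattering signal is
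\be
-\frac{\Delta T}{T}=M-\frac65\int\dd\chi\,U\,n^in^j\Pi_{ij},\qquad\Pi_{ij}=(1+\delta_e)\left(v_iv_j-\tfrac13v^2\delta_{ij}\right).
\ee
Here $\bm p$ is the electron momentum and $U$ is the mean visibility function.

The scalar part of $\Pi_{ij}$ is $\frac32(\hat k_i\hat k_j-\frac13\delta_{ij})\Pi$. Its radial kernel is $-\frac12(1+3k^{-2}\partial_\chi^2)j_\ell(k\chi)$. Two integrations by parts show that the derivative term is suppressed by $\nu^{-2}$. At order $\epsilon^2$, the bracket of Eq.~(\ref{cross}) therefore gains $\frac35UP_{\delta\Pi}$.

A bulk flow changes $\Pi_{ij}$ by terms linear in $\bm u$ and by a multiple of $u_iu_j-\frac13u^2\delta_{ij}$. Both average to zero. Hence $P_{\delta\Pi}$ has no bulk-flow part, and Eq.~(\ref{b2}) applies to the kSZ signal.

\end{document}
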